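\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A short proof of Gaussian Multiplicative Chaos\\ for i.i.d.\ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

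\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real or complex $N\times N$ matrix with i.i.d.\ entries. Cipolloni and Landon proved that the measure with density $|\det(X-z)|^\gamma/\ee|\det(X-z)|^\gamma$ on the unit disc converges to a Gaussian Multiplicative Chaos (GMC) for every $\gamma\in(0,2\sqrt2)$. We give a short proof of this theorem under the same hypotheses. The homogenization theory of Dyson Brownian motion is replaced by a convexity property of the fractional moments of a Gaussian determinant, together with the Poincar\'e inequality. The only random matrix inputs are published local laws and their standard corollaries.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of an $N\times N$ matrix $X$ with centered i.i.d.\ entries of variance $1/N$ fill the unit disc $\dd$ uniformly as $N\to\infty$ \cite{Girko,Bai}. Their fluctuations are encoded in the potential $\log|\det(X-z)|$. After centering, it converges to a log-correlated Gaussian field. This is due to Rider and Vir\'ag \cite{RV} for complex Gaussian entries, and to Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES21,CES23} in general. The limit is only a distribution, so this convergence does not describe the large values of the determinant. These are captured by the measure $|\det(X-z)|^\gamma\rd^2z$, whose expected limit is the renormalized exponential of the Gaussian field, Kahane's Gaussian Multiplicative Chaos \cite{Kahane}.

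The first result of this type is due to Webb \cite{Webb}, for Haar unitary matrices. General convergence criteria were given by Lambert, Ostrovsky and Simm \cite{LOS} and by Claeys, Fahs, Lambert and Webb \cite{CFLW}. In two dimensions, Lambert \cite{Lambert} treated a smoothed field for the complex Ginibre ensemble, and Bourgade, Dubach, Hartung and Keles \cite{BDHK} treated the determinant itself for random normal matrices. Cipolloni and Landon \cite{CL} then settled the case of all real and complex i.i.d.\ matrices. They couple the small singular values of $X-z$, at several points $z$, to independent Ginibre flows by means of the homogenization theory of Dyson Brownian motion (DBM). The work of Cai, Fang and Guo \cite{CFG} on the critical exponent builds on the same approach, and we know of no other.

Here we reprove the main theorem of \cite{CL} without determining the law of any microscopic statistic.

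\subsection{Definition of model and main result}

\begin{defn}
An $N\times N$ matrix $X$ is \emph{admissible} if its entries are independent copies of $N^{-1/2}\chi$, where $\ee\chi=0$, $\ee|\chi|^2=1$ and $\ee|\chi|^k\le C_k$ for all $k$. It is a \emph{real i.i.d.\ matrix} ($\beta=1$) if moreover $\chi$ is real, and a \emph{complex i.i.d.\ matrix} ($\beta=2$) if moreover $\ee\chi^2=0$. In these two cases we set $\kappa_4:=\ee|\chi|^4-(4-\beta)$, and we call $X$ a Ginibre matrix if $\chi$ is Gaussian.
\end{defn}

In the theorem below the law of $\chi$ is fixed. For the auxiliary matrices in the proof it may depend on $N$, but the constants $C_k$ do not. Let $\nu$ be the GMC with parameter $\gamma$ (see Section \ref{sec:def}) associated with the kernel
\begin{equation}\label{eq:K}
K(z,w):=-\frac12\log|z-w|-\frac{\one_{\beta=1}}2\log|z-\bar w|+\frac{\kappa_4}4(1-|z|^2)(1-|w|^2).
\end{equation}

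\begin{thm}[{Cipolloni--Landon \cite[Theorem 1.2]{CL}}]\label{thm:main}
Let $X$ be a real or complex i.i.d.\ matrix and let $0<\gamma<2\sqrt2$. Then
\[
\mu_N(\rd^2z):=\frac{|\det(X-z)|^\gamma}{\ee|\det(X-z)|^\gamma}\,\rd^2z
\]
converges in distribution to $\nu$, for the topology of weak convergence of measures on $\dd$.
\end{thm}

The paper \cite{CL} also contains an analogue on the interval $(-1,1)$ and exact asymptotics for joint moments. We neither use nor reprove those results.

\subsection{Methods}

As in \cite{CL}, we regularize the determinant below the scale $1/N$ and add a small Gaussian component. Thus we replace $X$ by $Y=\sqrt{1-\tau}X+\sqrt\tau W$, where $W$ is Ginibre and $\tau=N^{-1+\delta}$. For such a short time no moment matching is needed, as observed in \cite{BY}. The proof then has three steps.

\emph{The mesoscopic field.} We differentiate the Laplace transform of a regularized version of $\log|\det(\sqrt tX-z)|$ in $t$, starting from $t=0$, where it is trivial. The regularization follows a characteristic, as it does along the Brownian flows of \cite{CLmax,CL}. Since all regularization parameters are comparable at each time, the two-resolvent law of \cite{CEX} applies as published. Convergence of the mesoscopic field to the GMC then follows from a short variant of the criteria of \cite{Ber,LOS,CFLW}. It borrows the role of shifts of the field from \cite{Shamov} and that of non-atomicity from \cite{JS}.

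\emph{The conditional mean.} This is the main new step. For complex $W$, the conditional expectation of $|\det(Y-z)|^\gamma$ given $X$ is a function $h$ of the singular values of $\sqrt{1-\tau}X-z$. Crude bounds determine $\log h$ up to an error $O(\log N)$, on a box of singular values much larger than their actual fluctuations. Because $\log h$ is plurisubharmonic, this error is almost convex. A convex function with small oscillation on a large box is almost constant on a much smaller one, the principle behind Griffiths' lemma \cite{Griffiths}. So the error is deterministic up to $o(1)$, and it cancels when we normalize by the expectation.

\emph{The conditional fluctuations.} After integration in $z$, the fluctuations due to $W$ are negligible by the Gaussian Poincar\'e inequality in $L^1$. This uses only one-point moments, and it works for all $\gamma<2\sqrt2$.

Besides DBM, this route avoids local laws with logarithmic precision, the new two-resolvent laws proved in \cite{CL}, least singular value theorems and exact Ginibre formulas.

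\subsection{Definition of GMC}\label{sec:def}

Let $\dd^{(2)}:=\dd$ and $\dd^{(1)}:=\dd\cap\{\Im z>0\}$. Let $\psi$ be the centered Gaussian distribution on $\dd^{(\beta)}$ with covariance $K$, and let $\psi_\epsilon$ be its mollification at scale $\epsilon$. On compact subsets of $\dd^{(\beta)}$, the kernel $K$ is $-\frac12\log|z-w|$ plus a smooth function. By \cite{Ber}, for $\gamma<2\sqrt2$ there is a random measure $\nu$, which is a measurable function of $\psi$, such that
\[
\int f(z)\frac{\e^{\gamma\psi_\epsilon(z)}}{\ee\,\e^{\gamma\psi_\epsilon(z)}}\rd^2z\to\nu(f)\quad\text{in }L^1,\qquad f\in C_c(\dd^{(\beta)}).
\]
Its mean is Lebesgue measure. When $\beta=1$ we extend $\nu$ to $\dd$ by reflection, with no mass on $\rr$.

Write $K_z=K(z,\cdot)$. For measurable $\Theta\ge0$ we have the standard Girsanov formulas
\begin{align}
\ee\int\Theta(z,\psi)\,\nu(\rd^2z)&=\int\ee\,\Theta(z,\psi+\gamma K_z)\,\rd^2z,\label{eq:G1}\\
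\ee\iint_{z\ne w}\Theta(z,w,\psi)\,\nu(\rd^2z)\nu(\rd^2w)&=\iint\e^{\gamma^2K(z,w)}\,\ee\,\Theta(z,w,\psi+\gamma K_z+\gamma K_w)\,\rd^2z\,\rd^2w,\label{eq:G2}
\end{align}
with integrals over $\dd^{(\beta)}$. The first is the limit of the Cameron--Martin formula for $\psi_\epsilon$. The second follows by applying the first twice, since adding $\gamma K_z$ to $\psi$ multiplies $\nu$ by $\e^{\gamma^2K_z}$ away from $z$.

\subsection{Notation and conventions}

We fix a compact set $\K\subset\dd^{(\beta)}$ and $r_*<1$ with $\K\subset\{|z|\le r_*\}$. We put $B_z:=\sqrt{1-|z|^2}$ and
\[
\tau:=N^{-1+\delta},\qquad T:=1-\tau,\qquad\eta_m:=N^{-1-\delta}.
\]
Here $\delta\in(0,\frac1{100})$ will be chosen small in terms of $\gamma$ and $\K$. Estimates hold for large $N$, uniformly in $z,w\in\K$. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on all fixed parameters. The exception is a term $O(\delta)$ in an exponent of $N$, whose constant is absolute.

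The letter $D$ denotes an arbitrarily large constant. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $\xi\prec\zeta$ if $|\xi|\le N^\epsilon\zeta$ w.o.p.\ for every $\epsilon>0$. Resolvents are $N^C$-Lipschitz in their parameters, so by a net argument such bounds on them hold simultaneously in these parameters.

We write $\langle A\rangle$ for the normalized trace, $\|A\|_1$ for the trace norm, and $\langle u,v\rangle=u^*v$. The Wirtinger derivatives in the $(a,b)$ entry of a matrix are $\partial_{ab}$ and $\bar\partial_{ab}$, and $|\nabla_{ab}^kf|$ is the largest modulus of a derivative of order $k$ in this entry.

\subsection{Organization of paper}

Section \ref{sec:prelim} states the results we quote and some elementary estimates. Section \ref{sec:meso} treats the mesoscopic field and Section \ref{sec:one} the conditional mean. Section \ref{sec:gmc} proves convergence to the GMC for $Y$. In Section \ref{sec:gfct} we remove the Gaussian component and prove Theorem \ref{thm:main}. Appendix \ref{app} proves a fourth moment bound.

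\section{Preliminaries}\label{sec:prelim}

This section sets up the Hermitization and lists, in Theorem \ref{thm:input}, everything we take from the random matrix literature. It then gives a moment bound, an interpolation formula and the regularization of the determinant.

\subsection{Hermitization}

For an $N\times N$ matrix $A$ and $\eta>0$, let $\LL_\eta(A):=\frac12\log\det(AA^*+\eta^2)$ and
\[
G(A,\eta):=\begin{pmatrix}-\ii\eta&A\\A^*&-\ii\eta\end{pmatrix}^{-1}=\begin{pmatrix}\ii p&g^*\\g&\ii q\end{pmatrix},\qquad\Lambda:=\max_{x,y}|G_{xy}|\le\frac1\eta .
\]
Here $p=\eta(AA^*+\eta^2)^{-1}$, $q=\eta(A^*A+\eta^2)^{-1}$ and $g=A^*(AA^*+\eta^2)^{-1}$, and $\langle p\rangle=\langle q\rangle$. The determinant formula for a perturbation of rank two gives
\begin{equation}\label{eq:rank}
\LL_\eta(A+xe_ae_b^*)-\LL_\eta(A)=\tfrac12\log\big(|1+xg_{ba}|^2+|x|^2p_{aa}q_{bb}\big).
\end{equation}
So a derivative of $\LL_\eta$ of order $k$ in the $(a,b)$ entry is a homogeneous polynomial of degree $k$ in $g_{ba}$, $\bar g_{ba}$ and $p_{aa}q_{bb}$, where the last has degree two. In particular,
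\begin{equation}\label{eq:der}
\partial_{ab}\LL_\eta=\tfrac12g_{ba},\qquad\partial_{ab}^2\LL_\eta=-\tfrac12g_{ba}^2,\qquad\frac1N\sum_{a,b}\partial_{ab}\bar\partial_{ab}\LL_\eta=\frac N2\langle p\rangle^2 .
\end{equation}
We also have $\partial_\eta\LL_\eta=N\langle p\rangle$. If $\Lambda\le N^{1/4}$ and $|x|\le N^{-1/3}$, then \eqref{eq:rank} shows that
\begin{equation}\label{eq:stab}
\LL_\eta(A+xe_ae_b^*)=\LL_\eta(A)+O(1),\qquad|\nabla_{ab}^k\LL_\eta(A+xe_ae_b^*)|\lesssim\Lambda^k\quad(k\ge1).
\end{equation}

\subsection{Local laws and rigidity}

For a $2N\times2N$ matrix $R$, let $[R]$ be the $2\times2$ matrix of normalized traces of its blocks. We identify $2\times2$ matrices with $2N\times 2N$ matrices whose blocks are scalar. Let $E_1=\diag(1,0)$, $E_2=\diag(0,1)$, $\mathcal S(R)=\diag(R_{22},R_{11})$ and
\[
M(z,\eta):=\frac1{y^2+|z|^2}\begin{pmatrix}\ii y&-z\\-\bar z&\ii y\end{pmatrix},\qquad\text{where }y>0\text{ solves }y=\eta+\frac y{y^2+|z|^2}.
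\]

\begin{thm}\label{thm:input}
Fix $\epsilon>0$. There is $c_0>0$ such that the following hold uniformly for $|z|,|w|\le1-\epsilon$ and for $\eta,\eta'\in[N^{-1+\epsilon},1]$ with $\eta\asymp\eta'$. Write $G=G(X-z,\eta)$, $G'=G(X-w,\eta')$, $M=M(z,\eta)$ and $M'=M(w,\eta')$. Let $X-z=\sum_i\sigma_iu_iv_i^*$ be the singular value decomposition, with $\sigma_1\le\dots\le\sigma_N$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $X$ is admissible, then $\max_{x,y}|(G-M)_{xy}|\prec(N\eta)^{-1/2}$ and $\langle G-M\rangle\prec(N\eta)^{-1}$.
\item For $j=1,2$, the solution of $R=M(E_j+\mathcal S(R))M'$ satisfies $\|R\|\lesssim(|z-w|^2+\eta)^{-1}$. If $X$ is a real or complex i.i.d.\ matrix, then w.o.p.\ $\|[GE_jG']-R\|\le N^{-c_0}(|z-w|^2+\eta)^{-1}$.
\item If $X$ is a real or complex i.i.d.\ matrix, there are deterministic $\hat\sigma_i\asymp i/N$ such that
\[
\sigma_i-\hat\sigma_i\prec\ell_i:=N^{-2/3}(N+1-i)^{-1/3},\qquad1\le i\le N.
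\]
\item If $X$ is a real i.i.d.\ matrix and $|\Im z|\ge\epsilon$, then w.o.p.\ $\max_{i,k}|\Re(\langle u_i,\bar u_k\rangle\langle\bar v_k,v_i\rangle)|\le N^{-c_0}$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 5.2]{AEK}, which requires no density and no condition on $\ee\chi^2$. Part (ii) is a weak form of \cite[(3.20), (3.26)]{CEX}. Part (iii) is the usual rigidity estimate, see \cite[Theorem 3.1 and (7.46)]{CES21} and \cite[Section 3.1]{CEX}. Part (iv) is \cite[Lemma 7.4]{CES21} for the points $z$ and $\bar z$.

The Ward identity gives $|\partial_\eta G_{xy}|\le\Lambda/\eta$, so $\eta\Lambda$ is nondecreasing in $\eta$. Also $\frac{\sigma}{\sigma^2+\eta^2}\le1+\int_\eta^1\frac{\rd u}{\sigma^2+u^2}$, and so $\|g(\eta)\|_1\le N+N\int_\eta^1\Lambda(u)\frac{\rd u}u$. By (i), for $A=X-z$ with $X$ admissible,
\begin{equation}\label{eq:small}
\Lambda(\eta)\prec1+\frac1{N\eta}\quad\text{simultaneously for }0<\eta\le1,\qquad\|g(\eta_m)\|_1\prec N^{1+\delta}.
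\end{equation}

\subsection{Fourth moments of characteristic polynomials}

The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:four}
\textnormal{(i)} Let $W$ be complex Ginibre, $\sigma\in\rr^N$ and $t>0$. If $\Gamma$ has density $x^5\e^{-x}/5!$ on $(0,\infty)$, then
\[
\ee|\det(\diag\sigma+\sqrt tW)|^4\le\ee\prod_{i=1}^N\Big(\sigma_i^2+\frac{t\Gamma}{2N}\Big)^2 .
\]
\textnormal{(ii)} If $X$ is admissible, $|z|\le1$ and $0\le\eta\le1/N$, then $\ee\,\e^{4\LL_\eta(X-z)}\lesssim N^{14}\e^{-2NB_z^2}$.
\end{lem}

Until the end of Section \ref{sec:one} we allow any $\gamma\in(0,3]$. Define
\[
F_\eta(z;X):=\exp\big(\gamma\LL_\eta(X-z)+\gamma NB_z^2/2\big),
\]
so that $F_0$ is a deterministic multiple of $|\det(X-z)|^\gamma$. By (ii) and H\"older's inequality, for $\eta\le1/N$ and any event $\mathcal E$,
\begin{equation}\label{eq:bad}
\ee F_\eta^{4/3}\lesssim N^{14},\qquad\ee[F_\eta\one_{\mathcal E}]\lesssim N^{11}\pp(\mathcal E)^{1/4}.
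\end{equation}
Hence bounds that hold w.o.p.\ may be used in expectations weighted by $F_\eta$, at a cost $O(N^{-D})$.

\subsection{An interpolation formula}

We use the cumulant expansion of \cite{KKP} in the following form. Let $\kappa_{ij}$ be the joint cumulant of $i$ copies of $\chi$ and $j$ copies of $\bar\chi$. In both symmetry classes $\kappa_{22}=\kappa_4$.

\begin{lem}\label{lem:cum}
Let $X$ be a real or complex i.i.d.\ matrix and $l\in\{2,3,4\}$. Let $f$ be smooth and real valued, with $|\nabla^k_{ab}f|\le N^C$ for $0\le k\le5$. For $0<t\le1$,
\begin{align*}
\partial_t\ee f(\sqrt tX)={}&\sum_{k=2}^l\frac{k\,t^{k/2-1}}{2N^{k/2}}\sum_{i+j=k}\frac{\kappa_{ij}}{i!\,j!}\sum_{a,b}\ee\,(\partial_{ab}^i\bar\partial_{ab}^jf)(\sqrt tX)\\
&+O\Big(N^{-(l+1)/2}\sum_{a,b}\ee\sup_{|x|\le N^{-1/3}}|\nabla_{ab}^{l+1}f(\sqrt tX+xe_ae_b^*)|+N^{-D}\Big).
\end{align*}
The term $k=2$ equals $N^{-1}\sum_{a,b}\ee[\partial_{ab}\bar\partial_{ab}f+\one_{\beta=1}\Re\partial_{ab}^2f]$.
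\end{lem}

\begin{proof}
With $A=\sqrt tX$, the left side is $\frac1{2t}\sum_{a,b}\ee(A_{ab}\partial_{ab}+\bar A_{ab}\bar\partial_{ab})f$. In the $(a,b)$ term, condition on the other entries. If $f$ is a polynomial of degree at most $l$ in $A_{ab},\bar A_{ab}$, the formula holds for this term without error, by the definition of cumulants. In general, apply Taylor's theorem at $A_{ab}=0$ and use that $|X_{ab}|\le\frac12N^{-1/3}$ w.o.p.
\end{proof}

For a Ginibre matrix the term $k=2$ is exact; this is the heat equation.

\subsection{Submicroscopic regularization}

The next proof expresses the inverse through distances between rows, as in \cite{TV}. The weight $F_\eta$ itself makes small distances unlikely, so no anticoncentration is needed.

\begin{lem}\label{lem:reg}
If $X$ is admissible, then $\ee|F_{\eta_m}(z;X)-F_0(z;X)|\le N^{-\gamma\delta/4}\ee F_{\eta_m}(z;X)+N^{-D}$.
\end{lem}

\begin{proof}
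Let $\xi$ be row $a$ of $X-z$, let $A'$ consist of the other rows, and let $v$ be a unit vector depending only on $A'$ with $A'v=0$. By Schur's formula,
\[
d:=\eta/p_{aa}=\eta^2+\eta^2\xi(A'^*A'+\eta^2)^{-1}\xi^*\ge|\xi v|^2,
\]
and $F_\eta$ is $d^{\gamma/2}$ times a function of $A'$. Let $\ee_a$ be the expectation over $\xi$. We have $\ee_a|\xi v|^2\ge1/N$ and $\ee_a|\xi v|^4\lesssim(\ee_a|\xi v|^2)^2$, so the Paley--Zygmund inequality gives $\ee_ad^{\gamma/2}\gtrsim N^{-\gamma/2}$. Therefore $\ee_ad^{\gamma/4}\le(\ee_ad^{\gamma/2})^{1/2}\lesssim N^{\gamma/4}\ee_ad^{\gamma/2}$, which implies
\[
\ee\big[F_\eta\,p_{aa}^{\gamma/4}\big]\lesssim(N\eta)^{\gamma/4}\,\ee F_\eta .
\]
By \eqref{eq:small}, the event $\mathcal E$ that $p_{aa}\le N^\epsilon/(N\eta)$ for all $a$ and all $\eta\le\eta_m$ holds w.o.p. Since $\partial_\eta F_\eta=\gamma F_\eta\sum_ap_{aa}\ge0$, we get
\[
\ee[(F_{\eta_m}-F_0)\one_{\mathcal E}]\lesssim N^{1+\epsilon}\int_0^{\eta_m}(N\eta)^{\gamma/2-1}\rd\eta\;\ee F_{\eta_m}\lesssim N^{\epsilon-\gamma\delta/2}\ee F_{\eta_m}.
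\]
Take $\epsilon$ small, and use \eqref{eq:bad} on the complement of $\mathcal E$.
\end{proof}

\section{Results on mesoscopic scales}\label{sec:meso}

From now on $X$ is the matrix of Theorem \ref{thm:main}. In this section we compute the Laplace transform of the field
\[
\Phi_t(z):=\LL_{(1-t)B_z}(\sqrt tX-z)+tNB_z^2/2
\]
at $t=T$. Note that $\Phi_0=0$. Let
\[
Q_t(z,w):=|1-t\bar zw|^2-t^2B_z^2B_w^2=t|z-w|^2+(1-t)(1-t+tB_z^2+tB_w^2),
\]
so that $Q_t\asymp|z-w|^2+1-t$. The mean and covariance will be
\begin{align*}
m_t(z)&:=\frac{\one_{\beta=1}}4\log Q_t(z,\bar z)-\frac{\kappa_4t^2}4B_z^4,\\
K_t(z,w)&:=-\frac14\log Q_t(z,w)-\frac{\one_{\beta=1}}4\log Q_t(z,\bar w)+\frac{\kappa_4t^2}4B_z^2B_w^2 .
\end{align*}
On $\K$ we have $m_T=O(1)$ and
\begin{equation}\label{eq:KT}
K_T(z,w)=-\tfrac12\log(|z-w|+\sqrt\tau)+O(1),\qquad K_T(z,w)\to K(z,w)\quad\text{for }z\ne w.
\end{equation}
For a real signed measure $\lambda$ we write $\Phi_t(\lambda)=\int\Phi_t\,\rd\lambda$, and similarly $m_t(\lambda)$ and $K_t(\lambda,\lambda)$.

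\begin{prop}\label{prop:meso}
Let $L\ge100$ be a sufficiently large constant and $\Omega:=\{\sup_\K|\Phi_T|\le L\log N+1\}$. Then $\pp(\Omega^c)\le N^{-L}$. Uniformly over signed measures $\lambda$ on $\K$ of total variation at most $10$,
\[
\ee\big[\e^{\Phi_T(\lambda)}\one_\Omega\big]=(1+o(1))\exp\big(m_T(\lambda)+\tfrac12K_T(\lambda,\lambda)\big).
\]
\end{prop}

We first transfer the local laws to $G_z:=G(\sqrt tX-z,(1-t)B_z)$. We call its blocks $p_z,q_z,g_z$. Its deterministic approximation does not depend on $t$:
\[
M_z:=\begin{pmatrix}\ii B_z&-z\\-\bar z&\ii B_z\end{pmatrix}.
\]

\begin{lem}\label{lem:path}
There is $c>0$ such that w.o.p., for all $t\in[0,T]$ and $|z|,|w|\le r_*$,
\begin{equation}\label{eq:path1}
\max_{x,y}|(G_z-M_z)_{xy}|\le N^{-c},\qquad\Big|\Re\langle g_zg_w^*\rangle+\frac12\partial_t\log Q_t(z,w)\Big|\le\frac{N^{-c}}{1-t}.
\end{equation}
In the same range,
\begin{equation}\label{eq:path2}
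\langle p_z\rangle-B_z\prec\frac1{N(1-t)} .
\end{equation}
\end{lem}

\begin{proof}
Let $t_1=(1+r_*^2)/2$, and suppose first that $t\ge t_1$. Then $\sqrt t\,G_z=G(X-z/\sqrt t,(1-t)B_z/\sqrt t)$ is covered by Theorem \ref{thm:input}, with $y=B_z/\sqrt t$ and $M=\sqrt tM_z$. This gives \eqref{eq:path2} and the first bound in \eqref{eq:path1}. It also gives $\langle g_zg_w^*\rangle=[G_zE_1G_w]_{22}=R_{22}+O(N^{-c}/(1-t))$, where $R=M_z(E_1+t\mathcal S(R))M_w$. The diagonal of this equation reads
\[
R_{11}=-B_zB_w(1+tR_{22})+tz\bar wR_{11},\qquad R_{22}=\bar zw(1+tR_{22})-tB_zB_wR_{11}.
\]
Hence $R_{22}=(\bar zw-t|zw|^2+tB_z^2B_w^2)/Q_t$, whose real part is $-\frac12\partial_t\log Q_t$.

For $t\le t_1$ we obtain \eqref{eq:path1} by analytic continuation in $s=\sqrt t$. Let $t_2=(1+t_1)/2$. The matrix $G_z^{-1}$ is a polynomial in $s$, and $\|X\|\lesssim1$ w.o.p.\ by rigidity. So $(G_z-M_z)_{xy}$ and $[G_zE_1G_w]_{22}-R_{22}$ extend to bounded holomorphic functions on a fixed neighbourhood of $[0,\sqrt{t_2}]$. They are $O(N^{-c})$ on $[\sqrt{t_1},\sqrt{t_2}]$. By the two-constants theorem they are $O(N^{-c'})$ on $[0,\sqrt{t_1}]$.

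It remains to prove \eqref{eq:path2} for $t\le t_1$, where $\eta=(1-t)B_z\asymp1$. Let $\xi=N(\langle p\rangle-B_z)=\partial_\eta\LL_\eta-NB_z$ and $\epsilon_{ab}=|g_{ba}|+|\partial_\eta g_{ba}|$. Then $\sum\epsilon_{ab}^2\lesssim N$, and so $\sum\epsilon_{ab}\lesssim N^{3/2}$. By \eqref{eq:rank}, all derivatives of $\xi$ in the $(a,b)$ entry are bounded, those of odd order are $O(\epsilon_{ab})$, and $\partial_{ab}^2\xi=O(\epsilon_{ab}^2)$. By \eqref{eq:der},
\[
\frac1N\sum_{a,b}\partial_{ab}\bar\partial_{ab}\xi-B_z\partial_\eta\xi=\xi\,\partial_\eta\langle p\rangle=O(|\xi|).
\]
Lemma \ref{lem:cum} with $l=3$ now gives $\frac{\rd}{\rd t}\ee(1+\xi^2)^k\lesssim\ee(1+\xi^2)^k$ for each $k$. Since $\xi=0$ at $t=0$, all moments of $\xi$ are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meso}]
Let $S_t=\Phi_t(\lambda)$. Let $\varphi$ be a smooth function with $0<\varphi\le N^C$ and $|\varphi^{(j)}|\lesssim\varphi$ for $j\le5$. We claim that for $t\le T$,
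\begin{equation}\label{eq:ode}
\frac{\rd}{\rd t}\ee\varphi(S_t)=\dot m_t(\lambda)\,\ee\varphi'(S_t)+\frac12\dot K_t(\lambda,\lambda)\,\ee\varphi''(S_t)+O\Big(\frac{N^{-c}}{1-t}\ee\varphi(S_t)+N^{-D}\Big).
\end{equation}
We apply Lemma \ref{lem:cum} with $l=4$ and use Lemma \ref{lem:path}. In particular, w.o.p.\ $\Lambda\lesssim1$, $\|g_z\|\lesssim(1-t)^{-1}$ and $\tr g_zg_z^*\le\tr p_z/\eta\lesssim N/(1-t)$.

\emph{Second order.} The explicit dependence of $\Phi_t$ on $t$ has derivative $-NB_z\langle p_z\rangle+NB_z^2/2$. For real $X$, the transpose of $g_w$ is $g_{\bar w}^*$. By \eqref{eq:der}, the explicit derivative and the term $k=2$ add up to the expectation of
\[
\frac{\varphi'}2\int\Big(N(\langle p_z\rangle-B_z)^2-\one_{\beta=1}\Re\langle g_zg_{\bar z}^*\rangle\Big)\rd\lambda(z)+\frac{\varphi''}4\iint\Re\big\langle g_zg_w^*+\one_{\beta=1}g_zg_{\bar w}^*\big\rangle\rd\lambda(z)\rd\lambda(w).
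\]
By \eqref{eq:path2}, $N(\langle p_z\rangle-B_z)^2\prec N^{-\delta}/(1-t)$. By \eqref{eq:path1}, the other terms give the logarithmic parts of $m_t$ and $K_t$.

\emph{Third order.} Each monomial has either three factors $g_{ba}$, or one such factor and one factor $p_{aa}q_{bb}$. The factors may be conjugated and may belong to different points of $\K$. In the first case the sum over $a,b$ is $O(N/(1-t))$ by the bound on $\tr gg^*$. In the second case it is a bilinear form of $g$ in two vectors of norm $O(\sqrt N)$, so it is again $O(N/(1-t))$. The term $k=3$ is therefore $O(N^{-1/2}\varphi/(1-t))$.

\emph{Fourth order.} A monomial containing $g_{ba}$ contains at least two such factors, so these monomials contribute $O(N^{-1}\varphi/(1-t))$. The others are found by setting $g_{ba}=0$ in \eqref{eq:rank}. The only quartic term in the resulting expansion of $\varphi(S_t)$ is
\[
|x|^4\Big(\frac{\varphi''}8\Big(\int p_{aa}q_{bb}\,\rd\lambda\Big)^2-\frac{\varphi'}4\int(p_{aa}q_{bb})^2\rd\lambda\Big).
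\]
Its coefficient enters Lemma \ref{lem:cum} with weight $2t\kappa_4N^{-2}$, and $p_{aa}q_{bb}=B_z^2+O(N^{-c})$. This gives the parts of $m_t$ and $K_t$ that contain $\kappa_4$. The remainder is $O(N^{-1/2}\varphi)$ by \eqref{eq:stab}, and \eqref{eq:ode} follows.

Now let $\varphi_L(x)=(\e^{-x}+N^{-L})^{-1}$. Both $\varphi_L$ and $\varphi_L^2$ satisfy $|\varphi^{(j)}|\lesssim\varphi$ with absolute constants, and $|\dot m_t|+|\dot K_t|\lesssim(1-t)^{-1}$. Gronwall's inequality gives
\begin{equation}\label{eq:crude}
\ee\varphi_L(S_t)^2\le N^{C_0},
\end{equation}
with $C_0$ independent of $L$. Since $|\varphi_L'-\varphi_L|+|\varphi_L''-\varphi_L|\le4N^{-L}\varphi_L^2$, we may replace $\varphi_L'$ and $\varphi_L''$ by $\varphi_L$ in \eqref{eq:ode}, at a cost $O(N^{1+C_0-L})$. The integrating factor lies between $N^{-C}$ and $N^C$, with $C$ independent of $L$. So for all large $L$,
\begin{equation}\label{eq:phiL}
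\ee\varphi_L(S_T)=(1+o(1))\exp\big(m_T(\lambda)+\tfrac12K_T(\lambda,\lambda)\big)\ge N^{-C}.
\end{equation}

Taking $\lambda=\pm\delta_z$ in \eqref{eq:crude} gives $\pp(|\Phi_T(z)|>L\log N)\lesssim N^{C_0-2L}$. The function $\Phi_T$ is $O(N^2)$-Lipschitz, so a union bound over an $N^{-3}$-net gives $\pp(\Omega^c)\le N^{-L}$ for large $L$. On $\Omega$ we have $\e^{S_T}=(1+o(1))\varphi_{11L}(S_T)$, while $\ee[\varphi_{11L}(S_T)\one_{\Omega^c}]\le N^{(C_0-L)/2}$ by \eqref{eq:crude}. We conclude by \eqref{eq:phiL} with $11L$ in place of $L$.
\end{proof}

We fix $L$ and $\Omega$ as in Proposition \ref{prop:meso} and define
\[
\psi_N:=\Phi_T-m_T,\qquad Z_N(z):=\one_\Omega\exp\big(\gamma\psi_N(z)-\tfrac{\gamma^2}2K_T(z,z)\big).
\]
Then $\ee Z_N(z)=1+o(1)$ and $Z_N(z)\le N^C$.

\section{Analysis of the one-point function}\label{sec:one}

Let $W^\rr$ and $W^\cc$ be real and complex Ginibre matrices, independent of each other and of $X$. Let $W$ be the one in the symmetry class of $X$, and put
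\[
Y:=\sqrt TX+\sqrt\tau W,\qquad a_N(z):=\ee F_{\eta_m}(z;Y),\qquad\tilde Z_N(z):=F_{\eta_m}(z;Y)/a_N(z).
\]
In this section we show that averaging $\tilde Z_N$ over $W$ produces the mesoscopic density $Z_N$.

\begin{prop}\label{prop:one}
Let $\gamma\in(0,3]$ and let $\delta$ be small. Uniformly in $z\in\K$,
\[
a_N(z)=N^{\gamma^2/8+O(\delta)},\qquad\ee\big|\ee[\tilde Z_N(z)\mid X]-Z_N(z)\big|\to0 .
\]
\end{prop}

The proof is given in Section \ref{sec:oneproof}, after two lemmas.

\subsection{Convexity in the singular values}

Write $B=B_z$ and $n=N\tau=N^\delta$. For $\sigma\in\rr^N$ let $\Sigma=\diag\sigma$ and
\[
h(\sigma):=\ee|\det(\Sigma+\sqrt\tau W^\cc)|^\gamma,\qquad\mathcal R(\sigma):=\log h(\sigma)-\gamma\big(\LL_{\tau B}(\Sigma)-nB^2/2\big).
\]
Given $\hat\sigma_i\asymp i/N$, let $\mathcal B(\theta)$ be the box $\{\sigma\in\rr^N:|\sigma_i-\hat\sigma_i|\le\theta\ell_i\text{ for all }i\}$.

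\begin{lem}\label{lem:convex}
Suppose that $\sigma^\circ\in\mathcal B(n^{1/8})$ and that $\sigma=\sigma^\circ$ satisfies
\begin{equation}\label{eq:sub}
\frac1N\sum_i\frac{\tau B}{\sigma_i^2+\tau^2B^2}=B+O(n^{-3/4}).
\end{equation}
Then $0\le\mathcal R(\hat\sigma)\le5\log n$ and $|\mathcal R(\sigma^\circ)-\mathcal R(\hat\sigma)|\lesssim n^{-1/8}\log n$.
\end{lem}

\begin{proof}
We work on the larger box $\mathcal B(n^{1/4})$, on which $\sigma_i^2+\tau/N\asymp(i^2+n)/N^2$. Since $\ell_i\asymp1/N$ for $i\le N/2$, $\sum\ell_i\lesssim1$ and $\sum\ell_i^2\lesssim1/N$, we have there
\begin{equation}\label{eq:sums}
\frac1N\sum_i\frac{\ell_i}{\sigma_i^2+\tau^2B^2}\lesssim\frac1n,\qquad\sum_i\frac{\ell_i^2}{\sigma_i^2+\tau/N}\lesssim\frac1{\sqrt n}.
\end{equation}
By the first bound and the mean value theorem, \eqref{eq:sub} holds on all of $\mathcal B(n^{1/4})$.

\emph{Step 1: $\mathcal R\ge0$.} Let $\eta(s)=(\tau-s)B+\epsilon$ with $\epsilon>0$. By the heat equation and \eqref{eq:der},
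\[
\frac{\rd}{\rd s}\ee\LL_{\eta(s)}(\Sigma+\sqrt sW^\cc)=N\,\ee\big[\tfrac12\langle p\rangle^2-B\langle p\rangle\big]\ge-NB^2/2 .
\]
Integrate over $[0,\tau]$, apply Jensen's inequality, and let $\epsilon\to0$.

\emph{Step 2: $\mathcal R\le5\log n$.} By H\"older's inequality and Lemma \ref{lem:four}(i),
\[
h^{4/\gamma}\le\int_0^\infty x^5\e^{J(x)}\rd x,\qquad J(x):=2\sum_i\log\Big(\sigma_i^2+\frac{\tau x}{2N}\Big)-x .
\]
The function $J$ is concave. At $x_0=2nB^2$ we have $\mathcal R=\log h-\frac\gamma4J(x_0)$, and $J'(x_0)=O(n^{-3/4})$ by \eqref{eq:sub}. Since $|\sigma_i|\lesssim\tau$ for $i\le n$, we also have $J''\le-c/n$ on $(0,2x_0]$. Hence $J\le J(x_0)+1$ on this interval, and $J'\le-c'<0$ beyond it. The integral is thus $O(n^6\e^{J(x_0)})$, which proves the claim as $\gamma\le3$.

\emph{Step 3: convexity.} The definition of $h$ makes sense for $\sigma\in\cc^N$. There $h$ is smooth and positive, and by unitary invariance it depends only on the moduli $|\sigma_i|$. It is an average of powers of moduli of polynomials, so $\log h$ is plurisubharmonic. For $\sigma,u\in\rr^N$, the Laplacian of $\zeta\mapsto\log h(\sigma+\zeta u)$ at $\zeta=0$ is therefore nonnegative. Since $|\sigma_i+\ii yu_i|=|\sigma_i|+y^2u_i^2/(2|\sigma_i|)+O(y^4)$, this means that
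\begin{equation}\label{eq:psh}
\sum_{i,j}u_iu_j\,\partial_i\partial_j\log h\ge-\sum_iu_i^2\,\frac{\partial_ih}{\sigma_ih},
\end{equation}
where the right side extends continuously to $\sigma_i=0$.

To bound the right side, expand the determinant along row $i$. Given the other rows, it has the law of $\sigma_i\mathcal C_i+\sqrt{\tau/N}\,\|\mathcal C\|\,\xi$. Here $\mathcal C$ is the vector of cofactors, which does not involve $\sigma_i$, and $\xi$ is a standard complex Gaussian. As a function of $\sigma_i$, therefore, $h$ is a positive mixture of the functions $\phi(\alpha\sigma_i)$ with $0\le\alpha\le\sqrt{N/\tau}$, where $\phi(x)=\ee|x+\xi|^\gamma$. The function $\phi$ is smooth, even and positive, with $\phi\asymp|x|^\gamma$ and $|\phi'|\lesssim|x|^{\gamma-1}$ at infinity. So $\phi'(x)/x\lesssim\phi(x)/(1+x^2)$, and
\[
\frac{\partial_ih}{\sigma_ih}\lesssim\sup_{0\le\alpha\le\sqrt{N/\tau}}\frac{\alpha^2}{1+\alpha^2\sigma_i^2}=\frac1{\sigma_i^2+\tau/N}.
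\]
The Hessian of $\LL_{\tau B}(\Sigma)$ in $\sigma$ is diagonal, and its entries obey the same upper bound.

\emph{Step 4: conclusion.} Let $u=n^{1/8}(\sigma^\circ-\hat\sigma)$, so that $\hat\sigma+su\in\mathcal B(n^{1/4})$ for $|s|\le1$. By Step 3 and \eqref{eq:sums},
\[
\frac{\rd^2}{\rd s^2}\mathcal R(\hat\sigma+su)\ge-Cn^{1/2}\cdot n^{-1/2}=-C .
\]
Thus $\varrho(s)=\mathcal R(\hat\sigma+su)+Cs^2$ is convex on $[-1,1]$. By Steps 1 and 2 it takes values in $[0,5\log n+C]$. It follows that $|\varrho(s)-\varrho(0)|\lesssim|s|\log n$, and we take $s=n^{-1/8}$.
\end{proof}

\subsection{The real case}

Lemma \ref{lem:convex} needs complex noise. Away from the real axis, real noise has the same averaged effect. Let $Y^\cc:=\sqrt TX+\sqrt\tau W^\cc$, which equals $Y$ when $\beta=2$.

\begin{lem}\label{lem:real}
Let $\beta=1$ and let $\delta$ be small. With $F=F_{\eta_m}(z;\cdot)$,
\[
\ee\big|\ee[F(Y)\mid X]-\ee[F(Y^\cc)\mid X]\big|\lesssim N^{-\delta}\ee F(Y^\cc)+N^{-D}.
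\]
\end{lem}

\begin{proof}
The matrices $Y_s=\sqrt TX+\sqrt sW^\rr+\sqrt{\tau-s}\,W^\cc$, $0\le s\le\tau$, are admissible. Let $g$ be the block of $G(Y_s-z,\eta_m)$. By the heat equation and \eqref{eq:der},
\[
\partial_s\ee[F(Y_s)\mid X]=\frac1N\Re\sum_{a,b}\ee[\partial_{ab}^2F\mid X]=\frac{\gamma(\gamma-2)}{4N}\Re\ee\Big[F\sum_{a,b}g_{ba}^2\Bigm|X\Big].
\]
Condition also on $W^\rr$. Write $\sqrt TX+\sqrt sW^\rr-z=\sum_i\sigma_iu_iv_i^*$ and $g=\sum_{i,j}\tilde g_{ij}v_iu_j^*$. Then
\[
\sum_{a,b}g_{ba}^2=\sum_{i,j,k,l}\tilde g_{ij}\tilde g_{kl}\,\langle u_j,\bar u_l\rangle\langle\bar v_k,v_i\rangle .
\]
In these bases $Y_s-z$ is a real diagonal matrix plus a multiple of a complex Ginibre matrix. Its law is invariant under conjugation by diagonal unitaries and under complex conjugation, and neither operation changes $F$. So the conditional mean of $F\tilde g_{ij}\tilde g_{kl}$ is real, and it vanishes unless $(j,l)$ is $(i,k)$ or $(k,i)$. In both cases the overlap factor is $\langle u_i,\bar u_k\rangle\langle\bar v_k,v_i\rangle$. By Theorem \ref{thm:input}(iv), after rescaling, its real part is w.o.p.\ at most $N^{-c_0}$ in modulus, with $c_0$ independent of $\delta$. Moreover, by \eqref{eq:small},
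\[
\sum_{i,k}\big(|\tilde g_{ii}\tilde g_{kk}|+|\tilde g_{ik}\tilde g_{ki}|\big)\le2\|g\|_1^2\prec N^{2+2\delta}.
\]
Using \eqref{eq:bad} for the exceptional events, we find
\[
\ee\big|\partial_s\ee[F(Y_s)\mid X]\big|\le N^{1+3\delta-c_0}\ee F(Y_s)+N^{-D}.
\]
If $\delta\le c_0/5$, then $\tau N^{1+3\delta-c_0}\le N^{-\delta}$. Gronwall's inequality gives $\ee F(Y_s)\lesssim\ee F(Y^\cc)+N^{-D}$, and integration in $s$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}\label{sec:oneproof}

Let $\sigma^\circ$ be the singular values of $\sqrt TX-z$. By unitary invariance of $W^\cc$ and the definitions of $\mathcal R$ and $\Phi_T$,
\[
\ee[F_0(z;Y^\cc)\mid X]=\e^{\gamma NB_z^2/2}h(\sigma^\circ)=\e^{\mathcal R(\sigma^\circ)+\gamma\Phi_T(z)} .
\]
By Theorem \ref{thm:input}(iii) and \eqref{eq:path2}, the hypotheses of Lemma \ref{lem:convex} hold w.o.p., with a deterministic $\hat\sigma$. When they hold and $\Omega$ occurs, the right side is $(1+o(1))a'Z_N(z)$, where
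\[
a':=\exp\big(\mathcal R(\hat\sigma)+\gamma m_T(z)+\tfrac{\gamma^2}2K_T(z,z)\big).
\]
By Lemma \ref{lem:convex} and \eqref{eq:KT}, $a'=N^{\gamma^2/8+O(\delta)}$ and $a'\gtrsim1$. The remaining event is negligible by \eqref{eq:bad} and the bound $Z_N\le N^C\one_\Omega$. Hence
\[
\ee\big|\ee[F_0(z;Y^\cc)\mid X]-a'Z_N(z)\big|=o(a').
\]
Lemma \ref{lem:reg} allows us to replace $F_0$ by $F_{\eta_m}$ here, and Lemma \ref{lem:real} then allows us to replace $Y^\cc$ by $Y$. Taking expectations gives $a_N(z)=(1+o(1))a'$, and both claims follow. \qed

\section{Convergence to the GMC}\label{sec:gmc}

From now on $\gamma<2\sqrt2$. In this section $f\ge0$ is a continuous function whose support $\K_0$ lies in the interior of $\K$. We prove that $\int fZ_N$ converges to $\nu(f)$, and then that $\int f\tilde Z_N$ is close to it.

\subsection{The mesoscopic field}

\begin{prop}\label{prop:gmc}
We have $\int fZ_N\,\rd^2z\to\nu(f)$ in distribution.
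\end{prop}

\begin{proof}
We may condition on $\Omega$. Proposition \ref{prop:meso} then says that
\begin{equation}\label{eq:gauss}
\ee\,\e^{\psi_N(\lambda)}=(1+o(1))\,\e^{K_T(\lambda,\lambda)/2},\qquad\|\lambda\|_{\mathrm{TV}}\le10 .
\end{equation}
Let $\nu_N=\one_{\K_0}Z_N\rd^2z$ and $\ee_z[\,\cdot\,]=\ee[Z_N(z)\,\cdot\,]$. Let $\dd(z,r)$ be the disc with center $z$ and radius $r$, and let $r_0=\operatorname{dist}(\K_0,\K^c)$.

\emph{Step 1: small discs carry little mass.} Choose $s\in(0,\frac12]$ with $\gamma^2<8(1-s)$, and put $\theta=s/(1-s)$. Let $z\in\K_0$ and $\sqrt\tau\le r\le r_0$, and let $\zeta$ be the average of $\psi_N$ over $\dd(z,r)$. Let $A=\dd(z,r)\setminus\dd(z,r/2)$ if $r>2\sqrt\tau$, and $A=\dd(z,r)$ otherwise. Take $w\in A$. By \eqref{eq:KT}, the variance of $\zeta$ and the three covariances between $\zeta$, $\psi_N(z)$ and $\psi_N(w)$, all computed with $K_T$, equal $-\frac12\log r+O(1)$. So \eqref{eq:gauss} gives
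\[
\ee_z\big[\nu_N(A)\e^{-\gamma\zeta}\big]\lesssim r^{2+\gamma^2/4},\qquad\ee_z\e^{\theta\gamma\zeta}\lesssim r^{-\gamma^2(2\theta+\theta^2)/4}.
\]
By H\"older's inequality,
\[
\ee_z\nu_N(A)^s\le\big(\ee_z[\nu_N(A)\e^{-\gamma\zeta}]\big)^s\big(\ee_z\e^{\theta\gamma\zeta}\big)^{1-s}\lesssim r^{c},\qquad c=s\Big(2-\frac{\gamma^2}{4(1-s)}\Big)>0 .
\]
We sum over dyadic annuli, using that $x\mapsto x^s$ is subadditive, and integrate over $z$. Since also $\ee_z\nu_N(\dd(z,r_0)^c)\lesssim1$, we obtain
\begin{equation}\label{eq:ui}
\ee\int\nu_N(\dd(z,r))^s\,\nu_N(\rd^2z)\lesssim r^c,\qquad\ee\,\nu_N(\K_0)^{1+s}\lesssim1 .
\end{equation}

\emph{Step 2: identification of the limit.} Let $(\phi_j)$ be a dense sequence of real test functions in the interior of $\K$, and let $\xi_N=(\int\phi_j\psi_N)_j\in\rr^{\mathbb N}$. By \eqref{eq:gauss} and \eqref{eq:KT}, the finite-dimensional Laplace transforms of $\xi_N$ converge near the origin. Hence $\xi_N$ converges in law to $\xi=(\psi(\phi_j))_j$. The restriction of $\nu$ to $\K_0$ is a measurable function of $\xi$.

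The pairs $(\nu_N,\xi_N)$ are tight. Let $(\mu,\xi)$ be a subsequential limit. The functional in the first bound of \eqref{eq:ui} is lower semicontinuous, so that bound holds for $\mu$ and all $r\le r_0$. Thus $\mu$ has no atoms.

Formula \eqref{eq:gauss} also shows that under the weight $Z_N(z)$, the vector $\xi_N$ converges in law to the coordinates of $\psi+\gamma K_z$. For $z\ne w$, the weight $Z_N(z)Z_N(w)$ has mass tending to $\e^{\gamma^2K(z,w)}$, and it produces the shift $\gamma K_z+\gamma K_w$. Let $\Theta\ge0$ be bounded and continuous, and let $k\ge0$ be continuous on $\K_0^2$ and vanish near the diagonal. By dominated convergence, \eqref{eq:G1} and \eqref{eq:G2},
\[
\ee[\nu_N(f)\Theta(\xi_N)]\to\ee[\nu(f)\Theta(\xi)],\qquad\ee[\nu_N^{\otimes2}(k)\Theta(\xi_N)]\to\ee[\nu^{\otimes2}(k)\Theta(\xi)].
\]
We use uniform integrability, from \eqref{eq:ui}, in the first limit and Fatou's lemma in the second. This yields
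\[
\ee[\mu(f)\mid\xi]=\nu(f),\qquad\ee[\mu^{\otimes2}(k)\mid\xi]\le\nu^{\otimes2}(k).
\]
Let $k$ increase to $f(z)f(w)\one_{z\ne w}$. As $\mu$ has no atoms, we get $\ee[\mu(f)^2\mid\xi]\le\nu(f)^2$. The conditional variance of $\mu(f)$ therefore vanishes, and $\mu(f)=\nu(f)$ almost surely.
\end{proof}

\subsection{Matrices with a Gaussian component}

\begin{prop}\label{prop:conc}
If $\delta$ is small enough, then $\ee\big|\int f(\tilde Z_N-Z_N)\,\rd^2z\big|\to0$.
\end{prop}

\begin{proof}
Let $I=\int f\tilde Z_N\rd^2z$. By Proposition \ref{prop:one}, it suffices to show that $\ee|I-\ee[I\mid X]|\to0$. A smooth function $H$ of a standard Gaussian vector satisfies $\ee|H-\ee H|\le\sqrt{\pi/2}\,\ee|\nabla H|$, see \cite{Pisier}. Let $g_z$ now denote the block of $G(Y-z,\eta_m)$. Applying the inequality to $W$ and using \eqref{eq:der}, we get
\begin{equation}\label{eq:poinc}
\ee|I-\ee[I\mid X]|\lesssim\ee\Big(\iint_{\K^2}\tilde Z_N(z)\tilde Z_N(w)\,\frac\tau N|\tr g_zg_w^*|\,\rd^2z\,\rd^2w\Big)^{1/2}.
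\end{equation}

Write $Y-z=\sum\sigma_iu_iv_i^*$ and $Y-w=\sum\sigma'_ju'_jv_j'^*$. Then
\[
|\tr g_zg_w^*|\le\sum_{i,j}\frac{\sigma_i}{\sigma_i^2+\eta_m^2}\,\frac{\sigma'_j}{\sigma_j'^2+\eta_m^2}\,O_{ij},\qquad O_{ij}:=\frac{|\langle u_i,u'_j\rangle|^2+|\langle v_i,v'_j\rangle|^2}2 .
\]
The matrix $(O_{ij})$ is doubly stochastic. Let $\eta_1=N^{-1+3\delta}$. By \eqref{eq:small}, the terms with $\max(\sigma_i,\sigma_j')>\eta_1$ add up to at most $(\|g_z\|_1+\|g_w\|_1)/\eta_1\prec N^{2-2\delta}$. The other terms add up to at most $2(\eta_1/\eta_m)^2\tr(p_zp_w+q_zq_w)$, with $p$ and $q$ evaluated at $\eta_1$. This trace is $-N[GE_1G']_{11}-N[GE_2G']_{22}$, which is $O(N/(|z-w|^2+\eta_1))$ w.o.p.\ by Theorem \ref{thm:input}(ii). Thus w.o.p., for all $z,w\in\K$,
\[
\frac\tau N|\tr g_zg_w^*|\le N^{-\delta/2}+\frac{N^{10\delta}}{1+N|z-w|^2}.
\]
The exceptional event contributes $O(N^{-D})$ to \eqref{eq:poinc}, by \eqref{eq:bad}.

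Choose $\alpha\in(1,2)$ with $\alpha\gamma^2<8$ and $\alpha\gamma\le3$. Young's convolution inequality gives
\[
\iint_{\K^2}\frac{\tilde Z_N(z)\tilde Z_N(w)}{1+N|z-w|^2}\,\rd^2z\,\rd^2w\lesssim N^{-2(1-1/\alpha)}\|\tilde Z_N\|_{L^\alpha(\K)}^2 .
\]
By Proposition \ref{prop:one} for the exponents $\gamma$ and $\alpha\gamma$, we have $\ee\tilde Z_N(z)^\alpha=N^{\alpha(\alpha-1)\gamma^2/8+O(\delta)}$. Hence $\ee\|\tilde Z_N\|_{L^\alpha(\K)}\le N^{(\alpha-1)\gamma^2/8+O(\delta)}$, and
\[
\ee|I-\ee[I\mid X]|\lesssim N^{-\delta/4}+N^{-(1-1/\alpha)(1-\alpha\gamma^2/8)+O(\delta)} .
\]
This tends to zero when $\delta$ is small.
\end{proof}

\section{Green's function comparison and proof of the main result}\label{sec:gfct}

It remains to remove the Gaussian component. One comparison handles both the Laplace functional of the measure and its normalization.

\begin{lem}\label{lem:gfct}
Let $\omega$ be a finite positive measure on $\K$. For a matrix $A$ put $S(A)=\int F_{\eta_m}(z;A)\,\rd\omega(z)$ and $H(A)=1-\e^{-S(A)}$. Uniformly in $\omega$,
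\[
\ee H(X)=(1+O(N^{-1/4}))\,\ee H(Y)+O(N^{-D}).
\]
\end{lem}

\begin{proof}
Let $\bar\Lambda$ be the supremum over $z\in\K$ of the largest entry of $G(A-z,\eta_m)$ in modulus. By \eqref{eq:rank}, $|\nabla_{ab}^kS|\lesssim\bar\Lambda^kS$. Therefore
\[
|\nabla_{ab}^kH|\lesssim\bar\Lambda^k(S+S^k)\e^{-S}\lesssim\bar\Lambda^kH .
\]
The matrices $X_s=\sqrt{1-s}X+\sqrt sW$, $0\le s\le\tau$, are admissible, so $\bar\Lambda\prec N^\delta$ for them by \eqref{eq:small}. By \eqref{eq:stab}, w.o.p.\ the bound $|\nabla^3_{ab}H|\le N^{4\delta}H(X_s)$ holds even after the $(a,b)$ entry is changed by at most $N^{-1/3}$. Apply Lemma \ref{lem:cum} with $l=2$ to $X$, and the heat equation to $W$. The second order terms cancel, and we are left with
\[
|\partial_s\ee H(X_s)|\lesssim N^{1/2+4\delta}\ee H(X_s)+N^{-D}.
\]
Since $\tau N^{1/2+4\delta}\le N^{-1/4}$, Gronwall's inequality gives the claim.
\end{proof}

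\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in C_c(\dd^{(\beta)})$ be nonnegative. Choose $\K$ containing the support of $f$ in its interior, and then choose $\delta$ small.

First take $\omega=N^{-60}\delta_z$ in Lemma \ref{lem:gfct}. Since $0\le x-(1-\e^{-x})\le x^{4/3}$, the bound \eqref{eq:bad} gives $N^{60}\ee H=\ee F_{\eta_m}+O(N^{-6})$ for both $X$ and $Y$. Hence $\ee F_{\eta_m}(z;X)=(1+o(1))a_N(z)$. Together with Lemma \ref{lem:reg}, this yields
\[
\ee\Big|\mu_N(f)-\int f(z)\frac{F_{\eta_m}(z;X)}{a_N(z)}\,\rd^2z\Big|\to0 .
\]
Next take $\omega=f\,\rd^2z/a_N$ in Lemma \ref{lem:gfct}. By Propositions \ref{prop:conc} and \ref{prop:gmc},
\begin{equation}\label{eq:final}
\ee\,\e^{-\mu_N(f)}=\ee\,\e^{-\int f\tilde Z_N}+o(1)=\ee\,\e^{-\int fZ_N}+o(1)=\ee\,\e^{-\nu(f)}+o(1).
\end{equation}

Both $\mu_N$ and $\nu$ have Lebesgue measure as their mean. So both Laplace functionals are $1$-Lipschitz in $f$ for the $L^1$ norm, and $\ee\,\e^{-\mu_N(f)}\to\ee\,\e^{-\nu(f)}$ for every nonnegative integrable $f$ on $\dd^{(\beta)}$. When $\beta=1$, both measures are symmetric and give no mass to $\rr$. In that case we apply this to $f(z)+f(\bar z)$ on $\dd^{(1)}$. In either class, the Laplace functionals converge for all bounded continuous $f\ge0$ on $\dd$. This is equivalent to convergence in distribution for the weak topology \cite[Chapter 4]{Kal}.
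\end{proof}

\appendix

\section{Proof of the moment bounds}\label{app}

We prove Lemma \ref{lem:four} with the Grassmann representation that Afanasiev \cite{Afa} uses to find exact asymptotics. For an upper bound the triangle inequality suffices, so we need not track signs.

Let $A=\diag\sigma+\sqrt tX$, with $\sigma\in\cc^N$ and $X$ admissible. Put $A^1=A^3=A$ and $A^2=A^4=\bar A$, where superscripts are labels. Take anticommuting generators $\phi_a^j,\psi_a^j$ for $j\le4$ and sites $a\le N$. For $I\subset\{1,2,3,4\}$ let $\phi_a^I=\prod_{j\in I}\phi_a^j$ and $\Phi_I=\sum_a\phi_a^I$, and define $\psi_a^I$ and $\Psi_I$ likewise. Berezin's formula for a determinant gives
\[
\e^{4\LL_\eta(A)}=\det\begin{pmatrix}\eta&A\\-A^*&\eta\end{pmatrix}^2=\pm\int\exp\Big(\sum_{j,a,b}A^j_{ab}\phi_a^j\psi_b^j+\eta(\Phi_{12}+\Phi_{34}-\Psi_{12}-\Psi_{34})\Big),
\]
where $\int$ extracts the coefficient of the product of all generators. The elements $\phi_a^j\psi_b^j$ commute and square to zero. So taking the expectation replaces the factor containing $X$ by
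\[
\prod_{|I|\ge2}\exp\big(c_I(t/N)^{|I|/2}\Phi_I\Psi_I\big).
\]
Up to sign, $c_I$ is a joint cumulant of order $|I|$ of $\chi$ and $\bar\chi$. Thus $|c_I|\lesssim1$, and $|c_I|\le1$ when $|I|=2$.

For even $|I|$, the elements $\Phi_I$ and $\Psi_I$ are central. We write $\e^{\epsilon^2\Phi_I\Psi_I}=\ee\,\e^{\epsilon(\xi_I\Phi_I+\bar\xi_I\Psi_I)}$, with independent standard complex Gaussians $\xi_I$. Let
\[
\Gamma=\sum_{|I|=2}|\xi_I|^2,\qquad\rho^2=\frac{t\Gamma}{2N},\qquad\xi_0=\xi_{1234}.
\]
Then $\Gamma$ has the law stated in the lemma. Apart from the factors with $|I|=3$, the integrand is now a product over the sites $a$ of
\[
\exp\Big(\sum_j\sigma_a^j\phi_a^j\psi_a^j+\sum_{|I|\in\{2,4\}}(x_I\phi_a^I+y_I\psi_a^I)\Big),\qquad\sigma_a^j\in\{\sigma_a,\bar\sigma_a\}.
\]
Here $\sum_{|I|=2}|x_I|^2\le2(\eta+\rho)^2$ and $|x_{1234}|\le\varkappa:=|c_{1234}|^{1/2}t|\xi_0|/N$, and the same holds for the $y_I$. We sort the contributions to the top coefficient at site $a$ by their degree in $\sigma_a$, which is $4$, $2$ or $0$. Using $|x_{12}x_{34}|+|x_{13}x_{24}|+|x_{14}x_{23}|\le(\eta+\rho)^2$, we see that this coefficient has modulus at most
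\begin{equation}\label{eq:site}
|\sigma_a|^4+2|\sigma_a|^2(\eta+\rho)^2+\big((\eta+\rho)^2+\varkappa\big)^2\le\big(|\sigma_a|^2+(\eta+\rho)^2+\varkappa\big)^2 .
\end{equation}
For a Ginibre matrix $c_I=0$ when $|I|\ge3$, so \eqref{eq:site} with $\eta=0$ proves (i).

For (ii), take $t=1$ and $\sigma_a=-z$. If $|I|=3$, then $\Phi_I$ is odd and $\Phi_I^2=0$. The corresponding factor is therefore $1+c_IN^{-3/2}\Phi_I\Psi_I$. The product of these four factors is a sum of $O(N^8)$ monomials with bounded coefficients, each involving at most $8$ sites. For each monomial we bound the contribution of $8$ sites, including those it involves, by $C(1+\rho+|\xi_0|)^C$. At the other sites we use \eqref{eq:site} and $x\le\e^{x-1}$. Since $\eta\le1/N$,
\begin{align*}
\ee\,\e^{4\LL_\eta(X-z)}&\lesssim N^8\,\ee\Big[(1+\rho+|\xi_0|)^C\exp\Big((2N-16)\big((\eta+\rho)^2+\varkappa-B_z^2\big)\Big)\Big]\\
&\lesssim N^8\e^{-2NB_z^2}\,\ee\big[(1+\rho)^C\e^{\Gamma-16\rho^2+4\rho}\big]\lesssim N^8\e^{-2NB_z^2}\,\ee\,\e^{(1-4/N)\Gamma}.
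\end{align*}
The last expectation equals $(N/4)^6$, which proves (ii). \qed

\end{document}
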